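\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}_q}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the $q$-variation inequalities]{A short proof of the strong $q$-variation inequalities for analytic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a contractively regular operator on $L^p(\Omega)$, $1<p<\infty$, such that $\sup_n n\norm{T^n-T^{n-1}}<\infty$. Le Merdy and Xu proved that the map $x\mapsto (n^mT^n(T-I)^mx)_{n\geq1}$ is bounded from $L^p(\Omega)$ into $L^p(\Omega;v^q)$ for all $q>2$ and $m\geq0$. We derive this theorem, and its version for continuous semigroups, from L\'epingle's martingale inequality, the dilation theorem and Riesz--Thorin interpolation. The proof uses no $H^\infty$ functional calculus, no square function estimate for $T$ and no previously known ergodic inequality.
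\end{abstract}

\maketitle

\section{Introduction.}

A variational inequality bounds the fluctuations of a sequence of operators, and so gives at once a maximal inequality and almost everywhere convergence. For $1\leq q<\infty$ and a family $a=(a_n)$ of complex numbers indexed by a subset of $\mathbb R$, put
$$
\var(a)=\sup_{n_0<\cdots<n_l}\Bigl(\sum_{i=1}^{l}|a_{n_i}-a_{n_{i-1}}|^q\Bigr)^{\frac1q}.
$$
The space $v^q$ consists of the sequences $(a_n)_{n\geq0}$ for which the norm $(|a_0|^q+\var(a)^q)^{1/q}$ is finite, with the obvious change if the first index is $1$. L\'epingle \cite{Le} estimated the $q$-variation of martingales for $q>2$. The ergodic averages of a measure preserving transformation were treated by Bourgain \cite{B} on $L^2$, and by Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW} on $L^p$. Jones and Reinhold \cite{JR} then dealt with symmetric diffusion semigroups and certain convolution powers.

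Let $1<p<\infty$ and let $T$ be a positive contraction on $L^p(\Omega)$, or more generally a contractively regular operator. Suppose that $T$ is analytic, which means that
\begin{equation}\label{K}
K=\sup_{n\geq1}n\norm{T^n-T^{n-1}}<\infty.
\end{equation}
The main theorem of Le Merdy and Xu \cite[Thm. 4.4]{LMX2} states that for $2<q<\infty$,
\begin{equation}\label{Main}
\bignorm{(T^nx)_{n\geq0}}_{L^p(v^q)}\leq C\norm{x}_p,\qquad x\in L^p(\Omega),
\end{equation}
and that the same holds with $n^mT^n(T-I)^m$ in place of $T^n$.

Their proof has three parts. The theorem of \cite{JKRW} is first carried over to the averages $M_n=(n+1)^{-1}\sum_{j=0}^nT^j$ by dilation and transference. Square function estimates are then imported from \cite{LMX1}; these rest on the $H^\infty$ calculus, through results of Weis \cite{W}, Kalton--Weis \cite{KW} and Cowling--Doust--McIntosh--Yagi \cite{CDMY}. An induction on $m$ finally leads from averages to powers. The lattice-valued extension of Hong and Ma \cite{HM} also goes through the $H^\infty$ calculus. The recent elementary method of Langowski, Mirek, Wright and Wr\'obel \cite{LMWW} gives variational inequalities in a different setting, that of monotone selfadjoint families on $L^2$.

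The purpose of this note is to give a short proof of the whole theorem. It relies on three classical results, each stated where it is used: L\'epingle's inequality, the dilation theorem for contractively regular operators, and the Riesz--Thorin theorem. We work with the Abel means
$$
R_t=(I+tA)^{-1},\qquad A=I-T,
$$
instead of the averages $M_n$. The variational inequality for the $M_n$ of a nonanalytic operator \cite[Thm. 3.1]{LMX2} is neither used nor reproved.

After some preliminaries in Section 2, we show in Section 3 that the variation of $(R_{2^k}x)_{k\geq0}$ is controlled by that of an explicit martingale. The link is an algebraic identity, (\ref{Key}) below, so there is no error term to estimate. In particular, the differences $d_k=R_{2^k}x-R_{2^{k+1}}x$ form an element of $L^p(\ell^q)$. In Section 4 we use the formula
\begin{equation}\label{Factor}
tAx=(I+tA)(I+2tA)\,d_k,\qquad t=2^k,
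\end{equation}
to write all the remaining terms as images of the $d_k$ under diagonal operators that are bounded on $L^p(\ell^q)$. All values of $m$ are handled together.

Several ingredients are borrowed. The martingale is a variant of the one in Rota's theorem \cite{R}, and relations between martingales and ergodic means have a long history, see Neveu \cite{N}. The separation of long and short variations is standard, see \cite{JKRW,JSW}. The plan of controlling lacunary differences by a martingale and then reaching derivatives by analyticity appears, for Littlewood--Paley functions of symmetric semigroups, in Hyt\"onen--Naor \cite{HN} and Xu \cite{X}. Proposition \ref{Diag} is essentially known from the work of Weis \cite{W} and Blunck \cite{Bl}. Its proof, which we give in full, follows Weis's idea of interpolating with a maximal inequality, with a telescoping sum in place of analytic families. What seems to be new is the use of (\ref{Key}), and the reduction of the theorem to it through (\ref{Factor}).

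\smallskip
Throughout, $(\Omega,\mu)$ is a measure space and $1<p<\infty$. The sign $\lesssim$ hides a constant that depends at most on $p$, $q$, $m$ and an upper bound for $K$.

\section{Preliminaries on $q$-variation.}

The functional $\var$ is a seminorm, and
\begin{equation}\label{Triv}
\bignorm{(a_{n+1}-a_n)_n}_{\ell^q}\leq\var(a)\leq2\norm{a}_{\ell^q}.
\end{equation}
For sequences of functions it is computed pointwise. If $\var(a)<\infty$, then
$$
\var\bigl((a_n)_{n\geq N}\bigr)^q\leq\var(a)^q-\var\bigl((a_n)_{n\leq N}\bigr)^q\longrightarrow0,
$$
so $a$ is the limit in $v^q$ of the stopped sequences $(a_{\min(n,N)})_n$. Hence a sequence in $L^p(\Omega)$ whose $q$-variation lies in $L^p(\Omega)$ belongs to the Bochner space $L^p(\Omega;v^q)$, and it will be enough to estimate $\var$.

We write $D_k$ for the set of integers $n$ with $2^k\leq n<2^{k+1}$.

\begin{lemma}\label{Short}
Every complex sequence $a=(a_n)_{n\geq1}$ satisfies
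$$
\var(a)\leq\var\bigl((a_{2^k})_{k\geq0}\bigr)+3\Bigl(\sum_{k\geq0}2^{-k}\sum_{n\in D_k}\bigl|2^k(a_{n+1}-a_n)\bigr|^q\Bigr)^{\frac1q}.
$$
\end{lemma}

\begin{proof}
Put $r_n=a_n-a_{2^k}$ for $n\in D_k$, and $s_k=\sum_{n\in D_k}|a_{n+1}-a_n|$. The first term on the right is $\var(a-r)$. In a sum $\sum_i|r_{n_i}-r_{n_{i-1}}|^q$, the terms with both indices in $D_k$ add up to at most $s_k^q$. A term with indices in two different blocks $D_k,D_l$ is at most $2^{q-1}(s_k^q+s_l^q)$, and each block occurs in at most two such terms. Thus $\var(r)^q\leq(1+2^q)\sum_ks_k^q$. It remains to apply H\"older's inequality to each $s_k$.
\end{proof}

We use L\'epingle's inequality \cite{Le} in the following form (see also \cite{PX}). For $2<q<\infty$ there is a constant $L=L_{p,q}$ such that, on any probability space, for any $f\in L^p$ and any finite monotone sequence $(\mathcal F_k)$ of $\sigma$-algebras,
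\begin{equation}\label{Lep}
\bignorm{\var\bigl((\E(f\,|\,\mathcal F_k))_k\bigr)}_p\leq L\norm{f}_p.
\end{equation}

\section{Variation of Abel means.}

An operator $T$ on $L^p(\Omega)$ is contractively regular if there is a positive contraction $S$ on $L^p(\Omega)$ with $|Tx|\leq S|x|$ for all $x$. Then $T^*$ is contractively regular too, being dominated by $S^*$. A seminorm $\rho$ on $\mathbb C^N$ is the supremum of the moduli of countably many linear forms, so $\rho(Tx_1,\ldots,Tx_N)\leq S\bigl(\rho(x_1,\ldots,x_N)\bigr)$. In particular,
\begin{equation}\label{Reg}
\bignorm{\var(Tx_1,\ldots,Tx_N)}_p\leq\bignorm{\var(x_1,\ldots,x_N)}_p.
\end{equation}

The dilation theorem (\cite{AS} for positive $T$, and \cite{CRW,Pe} in general) says that every contractively regular $T$ can be written as
\begin{equation}\label{Dil}
T^j=QU^jJ,\qquad j\geq0.
\end{equation}
Here $U$ is an invertible isometry of some $L^p(\widehat\Omega)$, and the four maps $U$, $U^{-1}$, $J\colon L^p(\Omega)\to L^p(\widehat\Omega)$ and $Q\colon L^p(\widehat\Omega)\to L^p(\Omega)$ are contractively regular.

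For $t>0$, the Abel mean $R_t=R_t(T)$ is the average of the powers of $T$ against a geometric probability distribution $w_t$:
$$
R_t=(I+tA)^{-1}=\sum_{j\geq0}w_t(j)T^j,\qquad w_t(j)=\frac1{1+t}\Bigl(\frac t{1+t}\Bigr)^j.
$$
Multiplying by $(I+tA)(I+2tA)$, one checks that
\begin{equation}\label{Res}
R_t-R_{2t}=tAR_tR_{2t}\qquad\hbox{and}\qquad 2R_{2t}-R_t=R_tR_{2t}.
\end{equation}
The first of these identities is (\ref{Factor}). Analyticity plays no role in this section.

\begin{theorem}\label{Abel}
Let $T$ be contractively regular on $L^p(\Omega)$ and let $2<q<\infty$. Then
$$
\bignorm{\var\bigl((R_{2^k}x)_{k\geq0}\bigr)}_p\leq(17L+4)\norm{x}_p,\qquad x\in L^p(\Omega).
$$
\end{theorem}

The martingale enters through the next lemma.

\begin{lemma}\label{Walk}
Let $U$ and $U^{-1}$ be contractively regular on $L^p(\Omega)$, let $x\in L^p(\Omega)$ and let $2<q<\infty$. Given independent integer valued random variables $\xi_0,\ldots,\xi_N$, put
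$$
\sigma_k=\xi_0+\cdots+\xi_k\qquad\hbox{and}\qquad Y_k=U^{-\sigma_k}\,\E(U^{\sigma_k}x).
$$
Then $\E\,\norm{\var(Y_0,\ldots,Y_N)}_p\leq L\norm{x}_p$.
\end{lemma}

\begin{proof}
We may take the probability space to be countable. By independence,
$$
Z_k:=U^{\sigma_N}Y_k=U^{\xi_{k+1}+\cdots+\xi_N}\,\E(U^{\sigma_k}x)=\E\bigl(U^{\sigma_N}x\,\big|\,\xi_{k+1},\ldots,\xi_N\bigr).
$$
For almost every $\lambda\in\Omega$, apply (\ref{Lep}) to the scalar random variable $(U^{\sigma_N}x)(\lambda)$. Taking $p$-th powers and integrating in $\lambda$, we get
$$
\E\,\norm{\var(Z_0,\ldots,Z_N)}_p^p\leq L^p\,\E\,\norm{U^{\sigma_N}x}_p^p=L^p\norm{x}_p^p.
$$
The operator $U^{-\sigma_N}$ is contractively regular and maps each $Z_k$ to $Y_k$. The lemma follows from (\ref{Reg}) and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Abel}]
By monotone convergence it suffices to consider the indices $k\leq N$, with $N\geq1$ fixed. By (\ref{Dil}) we have $R_t(T)=QR_t(U)J$, and (\ref{Reg}) applies to $Q$ as well. So we may assume that $T=U$.

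Write $\check R_t=R_t(U^{-1})$. We claim that
\begin{equation}\label{Key}
U(2R_{2t}-R_t)=\check R_t\Bigl[R_t+\Bigl(3+\frac1t\Bigr)(R_{2t}-R_t)\Bigr].
\end{equation}
Indeed, by (\ref{Res}) the bracket equals
$$
\bigl(I+2tA-(3t+1)A\bigr)R_tR_{2t}=\bigl((1+t)U-tI\bigr)(2R_{2t}-R_t),
$$
and $(1+t)U-tI=\check R_t^{-1}U$.

Next we express the right side of (\ref{Key}) as an expectation. In Lemma \ref{Walk}, let $\xi_0$ have law $w_1$, and let $\xi_k$ have law $\frac12(\delta_0+w_{2^k})$ for $k\geq1$. Since $R_{2t}=R_t\cdot\frac12(I+R_{2t})$, and likewise for $\check R_{2t}$, independence gives
$$
\E\,U^{\sigma_k}=R_{2^k}\qquad\hbox{and}\qquad\E\,U^{-\sigma_k}=\check R_{2^k}.
$$
Thus $Y_k=U^{-\sigma_k}a_k$, where $a_k=R_{2^k}x$. For $k<N$, the event $\{\xi_{k+1}=0\}$ has probability at least $\frac12$ and is independent of $\sigma_k$. On this event,
$$
Y_{k+1}-Y_k=U^{-\sigma_k}(a_{k+1}-a_k).
$$
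Let $h_k$ be the multiple of its indicator function with mean $3+2^{-k}$, so that $0\leq h_k\leq8$. Then (\ref{Key}) with $t=2^k$ reads
$$
b_k:=2a_{k+1}-a_k=U^{-1}\,\E\bigl[Y_k+h_k(Y_{k+1}-Y_k)\bigr],\qquad 0\leq k<N.
$$
By (\ref{Triv}), the sequence in brackets has $q$-variation at most $17\var(Y_0,\ldots,Y_N)$. Hence (\ref{Reg}), Minkowski's inequality and Lemma \ref{Walk} give
$$
\norm{\var(b_0,\ldots,b_{N-1})}_p\leq17L\norm{x}_p.
$$

Finally let $V=\var(a_0,\ldots,a_N)$, which is finite almost everywhere. Since $2a_{k+1}=b_k+a_k$,
$$
2V\leq2|a_1-a_0|+2\var(a_1,\ldots,a_N)\leq2|a_1-a_0|+\var(b_0,\ldots,b_{N-1})+V.
$$
Subtract $V$ and take $L^p$-norms.
\end{proof}

\section{The analytic case.}

From now on $T$ is contractively regular and satisfies (\ref{K}). For $l,n\geq1$ we have $\norm{AT^{\lfloor n/l\rfloor}}\leq Kl/n$. Taking the $l$-th power, we obtain
\begin{equation}\label{Higher}
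\norm{(nA)^lT^n}\leq(Kl)^l.
\end{equation}

For a sequence $B=(B_n)_{n\geq1}$ of operators on $L^p(\Omega)$ and $1\leq r\leq\infty$, let $[B]_r$ be the best constant in the inequality
$$
\bignorm{(B_nx_n)_n}_{L^p(\ell^r)}\leq[B]_r\,\bignorm{(x_n)_n}_{L^p(\ell^r)}
$$
for finitely supported sequences $(x_n)$. By monotone convergence, the inequality then holds for all sequences. The quantity $[\,\cdot\,]_r$ is subadditive and submultiplicative, and $[B]_p=\sup_n\norm{B_n}$. The Riesz--Thorin theorem for mixed norms \cite{BP} gives
\begin{equation}\label{RT}
[B]_q\leq[B]_p^{\theta}\,[B]_\infty^{1-\theta},\qquad p\leq q<\infty,\quad\theta=p/q.
\end{equation}

\begin{proposition}\label{Diag}
For $1<q<\infty$ and any integer $m\geq0$,
$$
\bigl[((nA)^mT^n)_{n\geq1}\bigr]_q\lesssim1\qquad\hbox{and}\qquad\bigl[(M_{n-1})_{n\geq1}\bigr]_q\lesssim1.
$$
\end{proposition}

\begin{proof}
Passing to adjoints replaces $(T,p,q)$ by $(T^*,p',q')$ and changes neither the hypotheses nor the two quantities. So we may assume that $p\leq q$.

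We begin with bounds on $L^p(\ell^\infty)$. Let $S$ be a positive contraction dominating $T$. For $f\geq0$ in $L^p(\Omega)$, put $f^*=\sup_{k\geq0}R_{2^k}(S)f$. Theorem \ref{Abel}, applied to $S$ with the exponent $3$, shows that $\norm{f^*}_p\lesssim\norm{f}_p$. The weights satisfy
$$
w_s(j)\leq\frac{1+t}{1+s}\,w_t(j)\quad(s\leq t)\qquad\hbox{and}\qquad w_n(j)\leq e\,w_n(j+n),
$$
and also $1/n\leq2e\,w_n(j)$ for $j<n$. The first inequality yields $R_s(S)f\leq2f^*$ for every $s>0$. For $0<\varepsilon\leq1$ and $|x|\leq f$, comparing coefficients gives
$$
|R_{\varepsilon n}x|\leq R_{\varepsilon n}(S)f,\qquad |T^nR_{\varepsilon n}x|\leq\frac e\varepsilon\,R_n(S)f,\qquad|M_{n-1}x|\leq2e\,R_n(S)f.
$$
Taking $f=\sup_n|x_n|$, we conclude that
\begin{equation}\label{Infty}
[(R_{\varepsilon n})_n]_\infty\lesssim1,\qquad[(T^nR_{\varepsilon n})_n]_\infty\lesssim\varepsilon^{-1},\qquad[(M_{n-1})_n]_\infty\lesssim1.
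\end{equation}
With (\ref{RT}), this proves the second assertion.

Now let $B_n=(nA)^mT^n$. Fix an integer $\nu\geq(m+2)q/p$ and consider the polynomial $\varphi(z)=1-(1-z^{m+1})^\nu$. There are polynomials $\varphi_0,\varphi_1$ such that
$$
\varphi(z)=z^{m+1}\varphi_0(z)\qquad\hbox{and}\qquad1-\varphi(z)=(1-z)^\nu\varphi_1(z).
$$
Put $B_n^\varepsilon=B_n\varphi(R)$, where $R$ stands for the contraction $R_{\varepsilon n}$. Since $I-R=\varepsilon nAR$,
\begin{align*}
B_n^\varepsilon&=\varepsilon^{-m}\,(T^nR)\,(I-R)^m\varphi_0(R),\\
B_n-B_n^\varepsilon&=\varepsilon^{\nu}\,(nA)^{m+\nu}T^n\,R^\nu\varphi_1(R).
\end{align*}
By (\ref{Infty}) and (\ref{Higher}) respectively,
$$
[B^\varepsilon]_\infty\lesssim\varepsilon^{-m-1}\qquad\hbox{and}\qquad[B-B^\varepsilon]_p\lesssim\varepsilon^\nu.
$$
Also $[B^1]_p\lesssim1$. Therefore (\ref{RT}) gives $[B^1]_q\lesssim1$ and
$$
[B^{\varepsilon/2}-B^\varepsilon]_q\lesssim\varepsilon^{\nu\theta-(m+1)(1-\theta)}\leq\varepsilon.
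$$
Sum over $\varepsilon=1,\frac12,\frac14,\ldots$ Since $B_n^\varepsilon\to B_n$ in norm, we get $[B]_q\lesssim1$.
\end{proof}

\begin{theorem}[Le Merdy--Xu]\label{Thm}
Let $T$ be a contractively regular analytic operator on $L^p(\Omega)$, with $1<p<\infty$, and let $2<q<\infty$. Then (\ref{Main}) holds, and for every integer $m\geq0$,
\begin{equation}\label{Delta}
\bignorm{\bigl(n^mT^n(T-I)^mx\bigr)_{n\geq1}}_{L^p(v^q)}\lesssim\norm{x}_p,\qquad x\in L^p(\Omega).
\end{equation}
\end{theorem}

\begin{proof}
Let $B_n=(nA)^mT^n$ and $d_k=R_{2^k}x-R_{2^{k+1}}x$. By Theorem \ref{Abel} and (\ref{Triv}),
\begin{equation}\label{d}
\bignorm{(d_k)_{k\geq0}}_{L^p(\ell^q)}\lesssim\norm{x}_p.
\end{equation}
We estimate the two terms of Lemma \ref{Short} for $a_n=B_nx$. Throughout, $t=2^k$.

\smallskip
{\it The second term.} Put $c_n=(1+1/n)^m$. Both $c_n$ and $n(c_n-1)$ lie in $[0,2^m]$, and
$$
B_{n+1}-B_n=\bigl[n(c_n-1)(nA)^{m-1}-c_n(nA)^m\bigr]T^nA,
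$$
the first summand being absent if $m=0$. For $n\in D_k$, formula (\ref{Factor}) thus gives $t(a_{n+1}-a_n)=G_nd_k$, where
$$
G_n=\bigl[n(c_n-1)(nA)^{m-1}-c_n(nA)^m\bigr]T^n(I+tA)(I+2tA).
$$
As $t\leq n$, this is a linear combination of the operators $(nA)^lT^n$, $0\leq l\leq m+2$, with coefficients bounded independently of $n$. Hence $[G]_q\lesssim1$ by Proposition \ref{Diag}. Apply this to the sequence $x_n=2^{-k/q}d_k$, $n\in D_k$. Since $D_k$ has $2^k$ elements,
$$
\Bignorm{\Bigl(\sum_k2^{-k}\sum_{n\in D_k}|G_nd_k|^q\Bigr)^{\frac1q}}_p\lesssim\bignorm{(d_k)_k}_{L^p(\ell^q)}\lesssim\norm{x}_p.
$$

\smallskip
{\it The first term.} If $m\geq1$, then (\ref{Factor}) gives $a_t=H_td_k$, where
$$
H_n=(nA)^{m-1}T^n(I+nA)(I+2nA).
$$
If $m=0$, we use $I-T^t=tAM_{t-1}$ to write
$$
T^t-R_t=R_t(T^t+tAT^t-I)=(T^t-M_{t-1})R_t\,tA.
$$
Then (\ref{Factor}) gives $a_t=R_tx+H_td_k$, where now
$$
H_n=(T^n-M_{n-1})(I+2nA)=3T^n+2nAT^n-M_{n-1}-2I.
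$$
In both cases $[H]_q\lesssim1$ by Proposition \ref{Diag}, so $\norm{(H_{2^k}d_k)_k}_{L^p(\ell^q)}\lesssim\norm{x}_p$ by (\ref{d}). Using (\ref{Triv}), and Theorem \ref{Abel} when $m=0$, we get $\norm{\var((a_{2^k})_k)}_p\lesssim\norm{x}_p$.

\smallskip
Since $\norm{a_1}_p\leq2^m\norm{x}_p$, this proves (\ref{Delta}). For $m=0$, adding the index $n=0$ increases the $q$-variation by at most $|Tx-x|$, and (\ref{Main}) follows.
\end{proof}

The constants depend on $T$ only through $K$, so the continuous version \cite[Cor. 4.5]{LMX2} follows by discretization, as in that paper. For a family $a=(a_t)_{t>0}$, let $\norm{a}_{V^q}$ be the supremum of $(|a_{t_0}|^q+\sum_i|a_{t_i}-a_{t_{i-1}}|^q)^{1/q}$ over all $0<t_0<t_1<\cdots$. Note that $\norm{a}_{V^q}\leq|a_1|+2\var(a)$.

\begin{corollary}
Let $(T_t)_{t\geq0}$ be a bounded analytic semigroup of contractively regular operators on $L^p(\Omega)$, let $2<q<\infty$ and let $m\geq0$ be an integer. There is a constant $C$ such that
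$$
\Bignorm{\lambda\mapsto\bignorm{\bigl(t^m(\partial_t^mT_tx)(\lambda)\bigr)_{t>0}}_{V^q}}_p\leq C\norm{x}_p,\qquad x\in L^p(\Omega).
$$
\end{corollary}

\begin{proof}
The map $t\mapsto T_t$ is analytic in operator norm on $(0,\infty)$, and $C_1=\sup_{t>0}t\norm{\partial_tT_t}$ is finite. Hence each $T_h$, $h>0$, satisfies (\ref{K}) with $K\leq2\max(1,C_1)$. If $t>0$ is fixed and $n=\lceil t/h\rceil$, then
$$
n^mT_h^n(T_h-I)^mx\longrightarrow F(t):=t^m\partial_t^mT_tx\quad\hbox{in }L^p(\Omega),\quad\hbox{as }h\to0.
$$
So (\ref{Delta}) gives $\norm{\var((F(t))_{t\in E})}_p\leq C\norm{x}_p$ uniformly over finite sets $E\subset(0,\infty)$. By monotone convergence, this also holds when $E$ is the set of positive rationals. Finally, the analytic function $F$ has a version with almost all paths continuous \cite[Lemma, p. 72]{S}. This is the version meant in the statement, and its variation can be computed along the rationals.
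\end{proof}

\begin{remark}
The square function estimates of \cite{LMX1}, on which the original proof depends, follow from the same argument. In Section 3, replace $\var(a)$ by the seminorm $\norm{(a_{k+1}-a_k)_k}_{\ell^2}$. For this seminorm, (\ref{Lep}) is Burkholder's inequality \cite{Bu}. The proof of Theorem \ref{Abel} is unchanged and gives (\ref{d}) with $q=2$. For $m\geq1$ and $n\in D_k$, formula (\ref{Factor}) shows that
$$
(nA)^mT^nx=\frac nt\,(nA)^{m-1}T^n(I+tA)(I+2tA)\,d_k,\qquad t=2^k.
$$
Applying Proposition \ref{Diag} with $q=2$ to $x_n=n^{-1/2}d_k$, we obtain
$$
\Bignorm{\Bigl(\sum_{n\geq1}n^{2m-1}\bigl|T^n(T-I)^mx\bigr|^2\Bigr)^{\frac12}}_p\lesssim\norm{x}_p.
$$
\end{remark}

\end{document}
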